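\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Submanifolds of codimension two attaining equality\\
in the DDVV inequality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Tojeiro used pairs of conjugate minimal surfaces to parameterize the Euclidean submanifolds of codimension two on which the inequality of De Smet, Dillen, Verstraelen and Vrancken is an equality. We give a short and self-contained proof of their theorem. Both implications are read off from the Weingarten formula for one isotropic complex normal vector field.
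\end{abstract}

Let $f\colon M^n\to\R^{n+2}$, $n\geq 2$, be an isometric immersion with mean curvature vector $H$. In terms of orthonormal tangent and normal bases $\{e_1,\dots,e_n\}$ and $\{\eta,\zeta\}$, its normalized scalar curvature and normal scalar curvature are
$$
s=\frac{2}{n(n-1)}\sum_{i<j}\<R(e_i,e_j)e_j,e_i\>,\qquad
s_N=\frac{2}{n(n-1)}\Big(\sum_{i<j}\<R^\perp(e_i,e_j)\eta,\zeta\>^2\Big)^{1/2}.
$$
De Smet, Dillen, Verstraelen and Vrancken \cite{ddvv} showed that
\begin{equation}\tag{$*$}
s\leq\|H\|^2-s_N
\end{equation}
and found the shape operators at the points of equality. The extension of $(*)$ to any codimension is due to Ge and Tang \cite{gt} and to Lu \cite{lu}. Submanifolds with equality at every point are now called \emph{Wintgen ideal}; see \cite{dv2} for a recent account.

Away from minimal and umbilical points, the Wintgen ideal submanifolds of codimension two were described locally by Dajczer and Tojeiro, in \cite{dt1} for $n=2$ and in \cite{dt2} for $n\geq 3$. The data are a simply connected oriented minimal surface $g\colon L^2\to\R^{n+2}$, with complex structure $J$, and a conjugate surface $h\colon L^2\to\R^{n+2}$, so that $h_*=g_*\circ J$. Write
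$$
h=g_*h^T+h^N
$$
with $h^N$ normal to $g$. Over the open set where $h^N\neq 0$, the unit vectors normal to $g$ and orthogonal to $h^N$ form a bundle $\Lambda_1$ of $(n-2)$-spheres. Its total space has dimension $n$.

\begin{theorem}[Dajczer--Tojeiro]\label{thm:main}
For $n\geq 2$, let $\phi\colon\Lambda_1\to\R^{n+2}$ be given by
\begin{equation}\label{eq:phi}
\phi(y,w)=g(y)+g_*Jh^T(y)+\|h^N(y)\|\,w.
\end{equation}
On its set of regular points, $\phi$ attains equality in $(*)$ and has neither minimal nor umbilical points.

Conversely, suppose that $f\colon M^n\to\R^{n+2}$ attains equality in $(*)$ everywhere and has neither minimal nor umbilical points. Then each point of $M^n$ has a neighborhood $U$ on which $f=\phi\circ\psi$, for some pair $(g,h)$ as above and some diffeomorphism $\psi$ of $U$ onto an open subset of $\Lambda_1$. If $M^n$ is simply connected, one may take $U=M^n$, with $\psi$ a local diffeomorphism.
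\end{theorem}

The proof in \cite{dt2} starts from a parameterization of submanifolds with a Dupin principal normal \cite{df}. It then expresses the shape operators of $f$ through those of $g$ and works through the resulting systems of equations, once for each implication. For $n=2$, the minimality of $g$ goes back to Rouxel \cite{ro}, and Dajczer and Vlachos \cite{dv1} gave another proof of the theorem.

The work closest to ours is that of Li, Ma, Wang and Xie \cite{lmwx}, who treated all dimensions by M\"obius geometry. From the integrability conditions for the M\"obius invariants they deduce that the mean curvature spheres form an isotropic holomorphic curve in a complex quadric. In the other direction, they use a moving frame to find the mean curvature spheres of the envelope defined by such a curve. A complex stereographic projection then leads to the minimal surfaces.

The idea of combining two normal directions into one isotropic vector is taken from \cite{lmwx}, and equation \eqref{eq:rankone} below is the Euclidean counterpart of their basic formula. The map $G=g+ih$ appears already in \cite{dt1,dt2}, and representing an imaginary point by the real sphere lying on its isotropic cone is a classical device associated with Laguerre. What we add is a direct passage between $f$ and $G$. Formula \eqref{eq:phi} says precisely that $G-\phi$ is isotropic and orthogonal to the curve $G$. This makes $G-\phi$ a normal vector field of $\phi$, and its Weingarten formula gives the direct statement with no further differentiation. The converse needs a single component of the identity $d^2=0$. The second fundamental form of $g$, Dupin principal normals and M\"obius invariants play no role, and no result of the papers above is used.

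\section{The proofs}

Inner products, shape operators and connections are extended complex linearly in each argument. Thus $\<\,,\>$ is bilinear on $\C^{n+2}$. A vector $W$ is \emph{isotropic} if $\<W,W\>=0$, that is, if its real and imaginary parts are orthogonal and of equal length.

By a \emph{null curve} we mean an immersion $G=g+ih\colon L^2\to\C^{n+2}$ of a real surface such that every $G_*T_yL$ is a complex line of isotropic vectors. It is classical that null curves are the same as pairs of conjugate minimal surfaces. Indeed, the tangent planes are complex lines exactly when $G_*J=-iG_*$ for some $J$ with $J^2=-I$, which amounts to $h_*=g_*J$. Then
$$
\<G_*X,G_*X\>=\|g_*X\|^2-\|g_*JX\|^2+2i\<g_*X,g_*JX\>,
$$
so isotropy means that $g$ is an immersion for whose metric $J$ is a rotation by a right angle. Since $dg\circ J=dh$ is closed, $g$ is harmonic, hence minimal.

We need two pointwise facts. The first restates the equality case found in \cite{ddvv} (compare also \cite[Lemma~1]{cck}). We include a proof for completeness.

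\begin{lemma}\label{le:rank}
Let $\xi\neq0$ be an isotropic complex normal vector of $f\colon M^n\to\R^{n+2}$ at $x$, and let $C$ be the traceless part of $A_\xi$. Equality holds in $(*)$ at $x$ if and only if $C$ has complex rank at most one. The point $x$ is umbilical if and only if $C=0$.
\end{lemma}

\begin{proof}
After scaling, $\xi=\eta-i\zeta$ with $\eta,\zeta$ orthonormal, and the last assertion is clear. Let $C^*$ be the Hermitian adjoint of $C$, and use the norm $\|C\|^2=\tr C^*C$ for operators. We have $[C,C^*]=2i[A_\eta,A_\zeta]$. The Gauss equation gives $n(n-1)(\|H\|^2-s)=\|C\|^2$, and the Ricci equation gives
$$
\big(n(n-1)s_N\big)^2=\tfrac12\|[C,C^*]\|^2=\|C^*C\|^2-\|C^2\|^2\leq\|C^*C\|^2\leq\|C\|^4.
$$
The last step is $\sum\sigma_j^2\leq(\sum\sigma_j)^2$ for the eigenvalues $\sigma_j\geq0$ of $C^*C$. It is an equality exactly when $C$ has rank at most one. In that case $C^2=(\tr C)C=0$, so the preceding step is an equality too.
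\end{proof}

The second fact replaces \eqref{eq:phi} by two equations.

\begin{lemma}\label{le:cone}
Let $G=g+ih$ be a null curve, let $h^N(y)\neq0$ and let $p\in\R^{n+2}$. Then $p=\phi(y,w)$ for some $(y,w)\in\Lambda_1$ if and only if the vector $\xi=G(y)-p$ satisfies
\begin{equation}\label{eq:cone}
\<\xi,\xi\>=0\qquad\mbox{and}\qquad\<\xi,G_*X\>=0\quad\mbox{for all }X\in T_yL.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=p-g(y)=g_*u^T+u^N$, so that $\xi=-u+ih$. As $G_*T_yL$ is a complex line, the second condition is equivalent to the vanishing of
$$
\Re\<\xi,G_*X\>=-\<u,g_*X\>-\<h,g_*JX\>=\<Jh^T-u^T,X\>
$$
for all $X$, that is, to $u^T=Jh^T$. The first condition says that $u$ and $h$ are orthogonal and of equal length. When $u^T=Jh^T$, the tangent components already have these two properties, so the condition becomes $u^N\perp h^N$ and $\|u^N\|=\|h^N\|$. This is \eqref{eq:phi} with $w=u^N/\|h^N\|$.
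\end{proof}

Both parts of the theorem rest on the following formula. Let $\xi$ be a nowhere vanishing isotropic normal field along an immersion $f\colon M^n\to\R^{n+2}$. Differentiating $\<\xi,\xi\>=0$ shows that $\nabla^\perp_X\xi$ is orthogonal to $\xi$. The complexified normal space has dimension two, so the only normal vectors orthogonal to $\xi$ are its multiples. Hence $\nabla^\perp_X\xi=\omega(X)\xi$ for a complex one-form $\omega$, and by the Weingarten formula the map $F=f+\xi$ satisfies
\begin{equation}\label{eq:weingarten}
F_*X=f_*BX+\omega(X)\,\xi,\qquad\mbox{where}\quad B=I-A_\xi.
\end{equation}

\medskip

\noindent\emph{Proof of the converse statement of Theorem \ref{thm:main}.}
Near a given point, complete $\eta=H/\|H\|$ to an orthonormal normal frame $\{\eta,\zeta\}$ and take
$$
\xi=\frac{\eta-i\zeta}{\|H\|}.
$$
Then $\tr A_\xi=n\<H,\xi\>=n$, so $-B$ is the traceless part of $A_\xi$. By Lemma~\ref{le:rank}, the symmetric operator $B$ has rank one everywhere. Thus locally $BX=\<Z,X\>Z$ for a smooth complex tangent field $Z$ without zeros, and $\<Z,Z\>=\tr B=0$. With $V=f_*Z$ and $\theta=\<Z,\cdot\,\>$, formula \eqref{eq:weingarten} reads
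$$
dF=\theta\,V+\omega\,\xi.
$$
From $\<V,V\>=\<\xi,V\>=0$ we get $\<dV,V\>=0$ and $\<d\xi,V\>=\<dF-df,V\>=-\theta$. Therefore
$$
0=\<d(dF),V\>=-\theta\wedge\<dV,V\>-\omega\wedge\<d\xi,V\>=\omega\wedge\theta.
$$
So $\omega=c\,\theta$ for a complex function $c$, and
\begin{equation}\label{eq:rankone}
dF=\theta\,W,\qquad\mbox{where}\quad W=V+c\,\xi\neq0,\quad\<W,W\>=\<W,\xi\>=0.
\end{equation}
Since $\Re Z$ and $\Im Z$ are linearly independent, $\theta$ maps each $T_xM$ onto $\C$. Hence $F_*T_xM=\C W$, and $F$ has constant rank two. By the rank theorem, on a neighborhood $U$ of the given point we have $F=G\circ\pi$, where $\pi\colon U\to L^2$ is a submersion onto a disk and $G=g+ih$ is a null curve.

The vector $h\circ\pi=\Im\xi$ is nonzero and normal to $f$. On the other hand, a nonzero tangent vector of $g$ has the form $\Re(aW)$ with $0\neq a\in\C$, and its component tangent to $f$ is $\Re(aV)\neq0$. So $h$ is not tangent to $g$, that is, $h^N\neq0$ on $\pi(U)$.

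By \eqref{eq:rankone}, the vector $\xi=G\circ\pi-f$ satisfies \eqref{eq:cone}. Lemma~\ref{le:cone} now gives $f=\phi\circ\psi$, where $\psi=(\pi,w)\colon U\to\Lambda_1$ is smooth because $w=u^N/\|h^N\|$ with $u=f-g\circ\pi$. Since $f$ is an immersion and $\dim\Lambda_1=n$, the map $\psi$ is a local diffeomorphism into the regular set of $\phi$. Shrinking $U$ makes it injective, and the local statement is proved.

If $M^n$ is simply connected, then $\zeta$, and with it $F$, is defined on all of $M^n$. Only the factorization $F=G\circ\pi$ has to be made global, and this is the usual construction by germs. For small $U$, the image $F(U)$ is an embedded complex curve. Let $\pi(x)$ be its germ at $F(x)$, let $L^2$ be the set of these germs, and let $G$ send a germ to its base point. The curves $F(U)$ serve as charts for $L^2$, which is Hausdorff by the identity theorem. Then $\pi$ is a submersion, $G$ is a null curve and $F=G\circ\pi$. Lift $\pi$ to the universal cover of $L^2$. The two preceding paragraphs now apply with $U=M^n$, omitting the final shrinking.\qed

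\medskip

\noindent\emph{Proof of the direct statement of Theorem \ref{thm:main}.}
Let $f$ be the restriction of $\phi$ to its regular set $M^n$, and let $\pi\colon M^n\to L^2$ be the bundle projection. Put $F=G\circ\pi$ and $\xi=F-f$. Then $\xi$ has no zeros, because $\Im\xi=h\circ\pi$. By Lemma~\ref{le:cone} we have $\<\xi,\xi\>=0$ and $\<\xi,dF\>=0$, whence
$$
\<\xi,df\>=\<\xi,dF\>-\<\xi,d\xi\>=0.
$$
So $\xi$ is an isotropic normal field, and \eqref{eq:weingarten} applies.

Fix $x\in M^n$. Since $G$ is a null curve, $F_*T_xM=\C W$ for an isotropic vector $W\neq0$. By \eqref{eq:weingarten}, we can write $W=f_*Z+c\,\xi$, where $Z$ spans the image of $B$. Moreover $\<Z,Z\>=\<W,W\>=0$. Being symmetric, $B$ is a multiple of $\<Z,\cdot\,\>Z$, and hence $\tr B=0$. Thus the traceless part of $A_\xi$ is $-B$, which has rank at most one. By Lemma~\ref{le:rank}, equality holds in $(*)$ at $x$.

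Finally, $n\<H,\xi\>=\tr A_\xi=n$ shows that $H\neq0$. If $x$ were umbilical, then $Z=0$ and $F_*T_xM=\C\xi$. The vector $h=\Re(-i\xi)$ would then be tangent to $g$, contrary to $h^N\neq0$.\qed

\begin{remark}
In \cite{dt2} the zeros of $h^N$ are described as isolated. They need not be: if $h$ is the catenoid $(\cosh t\cos\tau,\cosh t\sin\tau,t)$ in $\R^3\subset\R^{n+2}$, then $h^N$ vanishes along the curves $t\tanh t=1$. This does not affect the theorem, and the proof above assumes nothing about the zero set.
\end{remark}

\begin{remark}
The equations \eqref{eq:cone} also locate the regular points. Let $z$ be a local coordinate in which $G$ is holomorphic, and let $\xi=G-\phi$. Differentiating $\<\xi,G'\>=0$ gives
$$
\<d\phi,G'\>=\<\xi,G''\>\,dz.
$$
If $\<\xi,G''\>\neq0$, then $\ker d\phi$ is tangent to the fiber of $\Lambda_1$. It is therefore zero, since $\phi$ embeds each fiber as a round sphere. If $\<\xi,G''\>=0$, then the image of $d\phi$ is orthogonal to $\xi$ and $G'$. These two vectors are independent because $h^N\neq0$, and they span a plane of isotropic vectors. Their real and imaginary parts thus span a space of dimension four, and $d\phi$ has rank at most $n-2$. So $\phi$ is regular exactly where $\<G-\phi,G''\>\neq0$.
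\end{remark}

\end{document}
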